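\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pe}{^{\langle\eta\rangle}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The optimal disc for the fractional susceptibility function]{The optimal disc of holomorphy of the fractional susceptibility function of piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

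\begin{abstract}
Let $f$ be a mixing piecewise expanding unimodal map whose turning point is not periodic. Aspenberg, Baladi, Lepp\"anen, and Persson showed that the fractional susceptibility function $\Psi_\phi(\eta,z)$ of a perturbation of $f$ converges in a disc of radius larger than one. We determine the best possible radius for every $\eta\in(0,1)$, both for $C^2$ and for $C^3$ perturbations. We then isolate the singular part of $\Psi_\phi(\eta,z)$. For almost every map in a transversal family, every bounded real observable which is not almost everywhere constant, and every $\eta$ close enough to $1$, the radius of convergence is exactly $e^{(1-\eta)\chi}$, where $\chi$ is the Lyapunov exponent, and the circle of convergence is a natural boundary. This proves the conjecture of these authors that the radius generically tends to $1$ as $\eta\to1$, and it answers their question about the frozen susceptibility function.
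\end{abstract}
\maketitle

\section{Introduction}

\subsection{Linear and fractional response}

Let $(f_t)$ be a family of piecewise expanding unimodal maps, with transfer operators $\LL_t$ and absolutely continuous invariant probability measures $\mu_t=\rho_t\,\D x$. Under a mild condition on $f_0$, the response $\RR_\phi(t)=\int\phi\,\D\mu_t$ of a bounded observable has modulus of continuity $|t||\log|t||$ at $t=0$, by Keller \cite{Ke}. For smooth $\phi$, it is differentiable there if the family is tangent to the topological class of $f_0$, and otherwise it may fail to be Lipschitz \cite{Ba,BS}. Its formal derivative is the value at $z=1$ of a power series, Ruelle's susceptibility function. Baladi, Marmi, and Sauzin \cite{BMS} proved that the unit circle is a natural boundary for this series when the postcritical orbit is dense.

Aspenberg, Baladi, Lepp\"anen, and Persson \cite{ABLP} replaced the derivative by the Marchaud derivative of order $\eta\in(0,1)$. With $\Gamma_\eta=\eta/\Gamma(1-\eta)$, their \emph{fractional susceptibility function} is
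\begin{equation}\label{def}
\Psi_\phi(\eta,z)=\frac{\Gamma_\eta}{2}\sum_{k=0}^\infty z^k\int_{-\infty}^\infty\Bigl(\int\phi\cdot\LL_t^k(\LL_t-\LL_0)\rho_0\,\D x\Bigr)\frac{\sign(t)}{|t|^{1+\eta}}\,\D t\,.
\end{equation}
The \emph{frozen} function $\Psi^\fr_\phi(\eta,z)$ has $\LL_0^k$ in place of $\LL_t^k$. Their main result \cite[Theorem~2.3]{ABLP} is that both series converge for $|z|<\min(\Lambda^{1-\eta},\kappa^{-1})$, and that $\Psi_\phi(\eta,1)$ is the Marchaud derivative of $\RR_\phi$ at $0$. Here $\Lambda>1$ is the weakest expansion rate, and $\kappa<1$ bounds the isolated eigenvalues of $\LL_0$ other than $1$.

They leave open whether this radius is optimal. They conjecture that the true radius generically tends to $1$ as $\eta\to1$, and they ask whether the radius of the frozen function stays away from $1$. For a preperiodic turning point they expect a radius larger than $1$ for all $\eta\le1$. (See Remark~1.1 and the comments after Theorem~2.3 there.) The later work on fractional susceptibility functions that we know of, by Baladi and Smania \cite{BS3} and by Sedro \cite{Se}, concerns smooth unimodal maps.

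\subsection{Informal statement of the results}

Assume that the turning point of $f=f_0$ is not periodic. Let $\Theta^{-1}$ be the rate of mixing of $f$ on $BV$, let $\lambda_c$ be the lower growth rate of the derivative along the postcritical orbit, and let $\Lambda_\eta^{-1}$ be the decay rate of $\int|(f^k)'|^{\eta-1}\,\D x$. Our first main result (Theorems~\ref{hol} and~\ref{opt}) is that, for every $\eta\in(0,1)$, the optimal radius in \cite[Theorem~2.3]{ABLP} is
\[
\min(\Theta,\lambda_c^{1-\eta},\Lambda_\eta)\ \text{ for $C^2$ perturbations},\qquad
\min(\Theta,\lambda_c^{1-\eta})\ \text{ for $C^3$ perturbations}.
\]

The other results concern an individual smooth family. Theorem~\ref{sing} writes the singular part of both susceptibility functions on the circle $|z|=\lambda_c^{1-\eta}$ as an explicit product. Our second main result (Theorem~\ref{nat}) is that, if the postcritical orbit is typical and $\lambda_c^{1-\eta}<\Lambda$, this circle is a natural boundary except in two trivial cases. This settles the conjecture and the question above (Corollary~\ref{ae}). Contrary to the expectation in \cite{ABLP}, the radius in general tends to $1$ in the preperiodic case as well (Corollary~\ref{pre}).

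We do not treat periodic turning points, for which \cite{ABLP} remains the reference. Nor do we describe the singularities of an individual family in $|z|\ge\Lambda$.

We work on $BV$, and we split $(\LL_t-\LL_0)\rho_0$ into pieces supported on intervals of length $O(|t|)$, starting from Baladi's description \cite{Ba} of $\rho_0$. Until it becomes large, each piece follows a single orbit of $f$, and its variation decays like the inverse derivative along that orbit. (The derivative along orbits of discontinuities plays a related role for the essential spectrum in \cite{BCJ}.) The product formula is modelled on those in \cite{BMS} and \cite{BS3}.

For the natural boundary we compare two pasts with a common future, as in Breuer--Simon \cite{BrSi} and \cite{BMS}. The theorem of Breuer and Simon requires bounded coefficients, whereas ours carry the exponential of a Birkhoff sum. We replace it by Proposition~\ref{crit}, which we deduce from Fabry's theorem on sign changes.

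Section~\ref{statements} contains the formal statements, and Section~\ref{tools} the estimates on transfer operators. The optimal radius is obtained in Section~\ref{radius}, and the singularities are studied in Section~\ref{singularities}. Appendix~\ref{appA} proves Proposition~\ref{crit}. Appendix~\ref{appB} shows that almost every parameter is typical. The letter $C$ denotes positive constants, whose value may change from line to line.

\section{Definitions and formal statement of results}\label{statements}

\subsection{The optimal radius}

Let $I\subset[-1,1]$ be a compact interval, $c$ an interior point, and $I_+$, $I_-$ the closed subintervals to the left and to the right of $c$. Let $r\in\{2,3\}$. A continuous map $f\colon I\to I$ is a \emph{piecewise $C^r$ expanding unimodal map} if its restrictions to $I_\pm$ extend to $C^r$ maps $f_\pm$ on neighbourhoods, with $\pm f_\pm'>1$. Put $c_k=f^k(c)$. The core $I_c=[c_2,c_1]$ is invariant, and $f$ is \emph{mixing} if it is topologically mixing on $I_c$. Every subinterval of $I_c$ is then mapped onto $I_c$ by some iterate.

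\emph{Throughout, $f$ is mixing and $c$ is not periodic for $f$.}

\begin{defn}[Perturbations, after \cite{ABLP}]\label{pert}
A $C^r$ perturbation of $f=f_0$ is a measurable family $(f_t)_{|t|\le\ve}$ of piecewise $C^r$ expanding unimodal maps with turning point $c$, whose branches are bounded in $C^r$ and satisfy $\|f_{t,\pm}-f_\pm\|_{C^{r-1}}=O(|t|)$.
\end{defn}

As in \cite{ABLP}, formula \eqref{def} involves a cutoff $\ve_1\in(0,\ve]$: one sets $f_t=f_{\pm\ve_1}$ for $\pm t\ge\ve_1$. Decreasing $\ve$, we fix constants with $1<\lambda\le|f_t'|\le\bar\lambda$. For small $b>0$, the interval $I\cap[c_2-2\bar\lambda b,c_1+b]$ is mapped into itself by $f_t$ when $t$ is small, and onto $I_c$ by $f^2$. Restricting to it does not change \eqref{def}, so we may assume that $f^2(I)=I_c$.

The transfer operator is $\LL_tg(x)=\sum_{f_t(y)=x}g(y)/|f_t'(y)|$. We write $\LL$, $\rho$, $\mu$ for $\LL_0$, $\rho_0$, $\mu_0$, and $\langle\phi,g\rangle=\int_I\phi g\,\D x$. For points whose orbit avoids $c$, put $d_k(x)=|(f^k)'(x)|$. Put $D_k=(f^k)'(c_1)$, and
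\[
\Lambda=\lim_{k\to\infty}\bigl(\inf_{I_c}d_k\bigr)^{1/k},\qquad
\lambda_c=\liminf_{k\to\infty}|D_k|^{1/k},\qquad
\Lambda_\eta=\liminf_{k\to\infty}\Bigl(\int_{I_c}d_k^{\eta-1}\,\D x\Bigr)^{-1/k},
\]
\[
R_2(\eta)=\min(\lambda_c^{1-\eta},\Lambda_\eta)\,,\qquad R_3(\eta)=\lambda_c^{1-\eta}\,.
\]
Clearly $R_3(\eta)\ge R_2(\eta)\ge\Lambda^{1-\eta}$, and our $\Lambda$ is at least that of \cite{ABLP}.

We recall some classical facts (see \cite[Chapter~3]{Book} and \cite{BMS}). The density $\rho\in BV$ vanishes outside $I_c$ and is bounded away from zero on $I_c$. The essential spectral radius of $\LL$ on $BV$ is at most $1/\Lambda$. The eigenvalue $1$ is simple, and the rest of the spectrum lies in the open unit disc. Call $z\ne1$ a \emph{resonance} if $|z|<\Lambda$ and $1/z$ is an eigenvalue. Let $\Theta>1$ be the smallest modulus of a resonance, with $\Theta=\Lambda$ if there is none. For each $\theta>1/\Theta$,
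\begin{equation}\label{mix}
\Bigl\|\LL^kg-\rho\int g\,\D x\Bigr\|_{BV}\le C\theta^k\|g\|_{BV}\,.
\end{equation}
An \emph{admissible domain} $\Omega$ is an open disc centred at $0$, of radius less than $\Lambda$, from which small disjoint closed discs centred at resonances have been removed. We require that $\Omega$ contain the closed unit disc and that $\overline\Omega$ contain no resonance. For example, $\{|z|<\Theta'\}$ is admissible if $1<\Theta'<\Theta$.

\begin{theorem}[Holomorphy]\label{hol}
Let $(f_t)$ be a $C^r$ perturbation of $f$, and let $\Omega$ be admissible. There is $\ve_0>0$ such that, for all $\ve_1\le\ve_0$, all $\eta\in(0,1)$, and all $\phi\in L^q(I)$ with $q>(1-\eta)^{-1}$, the functions $\Psi_\phi(\eta,\cdot)$ and $\Psi^\fr_\phi(\eta,\cdot)$ extend holomorphically to $\Omega\cap\{|z|<R_r(\eta)\}$.

In particular, for any $\Theta'<\Theta$, both series converge for $|z|<\min(\Theta',R_r(\eta))$ if $\ve_1$ is small.
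\end{theorem}

\begin{theorem}[Optimality]\label{opt}
Assume that $f$ is piecewise $C^r$ and that $I_c\subset\operatorname{int}I$. For every $\eta\in(0,1)$ there are a $C^r$ perturbation of $f$ and $\phi\in C^\infty(I)$ such that, for every $\ve_1$, the radius of convergence of $\Psi_\phi(\eta,\cdot)$ is at most $\min(\Theta,R_r(\eta))$. The same statement holds for $\Psi^\fr_\phi(\eta,\cdot)$.
\end{theorem}

The families in Theorem~\ref{opt} are piecewise constant in $t$ away from $0$, which Definition~\ref{pert} allows. We next consider families which are smooth in $t$.

\subsection{Singular part and natural boundary}

Consider the assumption
\begin{equation}\tag{H}\label{H}
\begin{gathered}
(f_t)\text{ is a $C^3$ perturbation},\qquad f_t=f+tv+O(t^2)\text{ uniformly on }I,\\
I_c\subset\operatorname{int}I,\qquad\log|c_n-c|=o(n)\,.
\end{gathered}
\end{equation}
The function $v$ is then continuous. Put $J_n=\sum_{m\ge n}v(c_m)/D_m$. The perturbation is \emph{transversal} if $J_0\ne0$. Let
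\[
s_1=\frac{\rho(c+)}{f'(c+)}-\frac{\rho(c-)}{f'(c-)}<0\,,\qquad a\pe=\sign(a)|a|^\eta\,,
\]
and define, for $|z|>\lambda^{-\eta}$,
\[
U(z)=\frac{|s_1|}{2\Gamma(1-\eta)}\sum_{n\ge0}\frac{J_n\pe-J_{n+1}\pe}{z^n}\,,\qquad
U^\fr(z)=\frac{|s_1|}{2\Gamma(1-\eta)}\sum_{n\ge0}\frac{(J_n-J_{n+1})\pe}{z^n}\,.
\]
Each of these vanishes identically if and only if $v(c_n)=0$ for all $n\ge0$. Finally, put
\[
S_x(y)=|y-x|^{-\eta}1_I(y)\,,\qquad\Sigma_x(z)=\sum_{k\ge0}z^k\langle\phi,\LL^kS_x\rangle\,.
\]
In the next two theorems and in Corollary~\ref{pre}, we take $\Omega$, $\ve_1$, $\eta$, $\phi$ as in Theorem~\ref{hol}, and we set $R=\lambda_c^{1-\eta}$.

\begin{theorem}[Singular part]\label{sing}
Assume \eqref{H}. Then $\Sigma_{c_1}$ extends holomorphically to $(\Omega\setminus\{1\})\cap\{|z|<R\}$, and there is $R'>R$ such that
\[
\Psi_\phi(\eta,z)-U(z)\Sigma_{c_1}(z)\qquad\text{and}\qquad\Psi^\fr_\phi(\eta,z)-U^\fr(z)\Sigma_{c_1}(z)
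\]
extend holomorphically to $\Omega\cap\{1<|z|<R'\}$.
\end{theorem}

Put $\ell(x)=\log(2/|x-c|)$. We call $x\in I_c$ \emph{typical} if its orbit avoids $c$ and $\frac1N\sum_{k<N}\varphi(f^kx)\to\int\varphi\,\D\mu$ for every continuous $\varphi$ and for $\varphi=\ell$. Almost every point is typical. If $c_1$ is typical, then $\log|c_n-c|=o(n)$ and $\lambda_c=e^\chi$, where $\chi=\int\log|f'|\,\D\mu$. Note that $e^\chi>\Lambda$ as soon as some periodic orbit in $I_c$ has exponent less than $\chi$.

\begin{theorem}[Natural boundary]\label{nat}
Assume \eqref{H}, that $c_1$ is typical, and that $\phi$ is real. If $v$ vanishes on $I_c$, or if $\phi$ is constant almost everywhere on $I_c$, then $\Psi_\phi(\eta,\cdot)$ and $\Psi^\fr_\phi(\eta,\cdot)$ extend holomorphically across every point of $\Omega\cap\{|z|=R\}$. In all other cases, neither of them extends across any such point.
\end{theorem}

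\begin{corollary}[Almost every map]\label{ae}
Let $(f_s)$ be a one-parameter family of mixing piecewise expanding unimodal maps, with turning point $c$, cores in $\operatorname{int}I$, and branches which are $C^3$ in $(s,x)$. Assume that it is transversal at every $s$ (if $c$ has period $P$, the sum $J_0$ is taken over $m<P$). Then $c_1$ is typical for $f_s$ for almost every $s$.

For such $s$, consider the perturbation $t\mapsto f_{s+t}$, with $\ve_1$ small. There is $\eta_0<1$ such that, for all $\eta\in(\eta_0,1)$ and all bounded real $\phi$ which are not constant almost everywhere on the core, both susceptibility functions have radius of convergence $e^{(1-\eta)\chi}$, and the circle of convergence is a natural boundary.
\end{corollary}

For the tent maps $f_s(x)=s-1-s|x|$ with $\sqrt2<s<2$, we have $\Lambda=\lambda_c=s$. So, for almost every $s$, Theorem~\ref{nat} gives the natural boundary $|z|=s^{1-\eta}$ for every $\eta\in(0,1)$, with a suitable $\Omega$.

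\begin{corollary}[Preperiodic turning point]\label{pre}
Assume \eqref{H}, and that $c$ is eventually mapped to a cycle $\mathcal O$ of period $P$. Then both susceptibility functions extend meromorphically across $\Omega\cap\{|z|=R\}$, with at most simple poles, at solutions of $z^P=R^P$. If $J_0\ne0$, if $\phi$ is continuous, and if the mean of $\phi$ on $\mathcal O$ differs from $\int\phi\,\D\mu$, then $z=R$ is a pole of both functions for all $\eta$ close to $1$.
\end{corollary}

\section{Transfer operators and bounded variation}\label{tools}

\subsection{Stability of the resolvent}

Functions on $I$ are extended by zero, and $\|g\|_{BV}$ is the total variation of the measure $Dg$ on $\bR$. This norm dominates $\|g\|_\infty$ and $\|g\|_1$, and it does not increase when $g$ is multiplied by the indicator of an interval. We write $B(x,\delta)=[x-\delta,x+\delta]\cap I$. If $f_t^k$ is monotone on an interval $Z$, bounded distortion gives
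\begin{equation}\label{lap}
\|\LL_t^k(g1_Z)\|_{BV}\le C\sup_Z|(f_t^k)'|^{-1}\,\|g1_Z\|_{BV}\,.
\end{equation}
For each $\Lambda'<\Lambda$ and all small $t$, we have the standard bounds \cite{Ke,KL,BS}
\begin{equation}\label{LY}
\|\LL_t^kg\|_{BV}\le C\Lambda'^{-k}\|g\|_{BV}+C\|g\|_1\,,\qquad\|(\LL_t-\LL)g\|_1\le C|t|\|g\|_{BV}\,.
\end{equation}
The first one is uniform in $t$ because $c$ is not periodic. Indeed, for fixed $N$ and small $t$, an orbit passes near $c$ at most once in $N$ steps. Hence $\inf|(f_t^N)'|\ge\inf d_N/(2\bar\lambda)$, and $f_t^N$ has at most two laps on each short interval. One applies \eqref{lap} on a partition into short intervals, and iterates.

Put $G_t(z)=(1-z\LL_t)^{-1}$, and fix an admissible $\Omega$. By \eqref{LY} and the theorem of Keller and Liverani \cite[Theorem~1, Corollary~1]{KL}, there are $\ve_0>0$ and $\gamma\in(0,1)$ such that the following holds for $|t|\le\ve_0$. The only singularity of $G_t$ in $\overline\Omega$ is a simple pole at $1$, with polar part $g\mapsto(1-z)^{-1}\rho_t\int g\,\D x$. Moreover, for $z\in\Omega$ outside any fixed neighbourhood of $1$,
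\begin{equation}\label{KL}
\|G_t(z)g\|_{BV}\le C\|g\|_{BV}\,,\qquad\|(G_t(z)-G_0(z))g\|_1\le C|t|^\gamma\|g\|_{BV}\,.
\end{equation}
All estimates on $G_t(z)$ below are for such $z$. We shall often use the identity
\begin{equation}\label{split}
G_t(z)g=\sum_{k<j}z^k\LL_t^kg+z^jG_t(z)\LL_t^jg\,.
\end{equation}
Take $\Lambda'>\sup_\Omega|z|$, and choose $j$ with $\Lambda'^{\,j}$ comparable to $\|g\|_{BV}/\|g\|_1$. Then \eqref{LY}--\eqref{split} give, after decreasing $\gamma$,
\begin{equation}\label{interp}
\|G_0(z)g\|_1\le C\|g\|_1^\gamma\|g\|_{BV}^{1-\gamma}\,.
\end{equation}

\subsection{Decomposition of the perturbation}

Put $u_t=(\LL_t-\LL)\rho$. Let $\mathbf 1(a,b)$ be the oriented indicator, equal to $1_{[a,b]\cap I}$ if $a\le b$ and to $-1_{[b,a]\cap I}$ otherwise. Formula \eqref{Drho} below is due to Baladi \cite{Ba} for $r=3$.

\begin{lemma}[Decomposition]\label{dec}
There is a bounded function $\rho'$ such that
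\begin{equation}\label{Drho}
D\rho=s_1\sum_{n\ge0}D_n^{-1}\delta_{c_{n+1}}+\rho'\,\D x\,.
\end{equation}
Put $g_{n,t}=\mathbf 1(c_{n+1},f_t(c_n))$, and define $u_t^\reg$ by
\[
u_t=|s_1|\sum_{n\ge0}D_n^{-1}g_{n,t}+u_t^\reg\,.
\]
Then $\|u_t^\reg1_J\|_{BV}\le C(|t|+|J|)$ for every interval $J$. If $r=3$, then $\|u_t^\reg\|_{BV}\le C|t|$.
\end{lemma}

\begin{proof}
Testing against smooth functions shows that $D(\LL_tg)=(f_t)_*D(g/f_t')$. In particular,
\[
D\rho=\MM D\rho+s_1\delta_{c_1}+b\,\D x\,,\quad\text{where}\quad\MM\nu=f_*\bigl(1_{I\setminus\{c\}}\nu/f'\bigr),\quad b=\LL\bigl(\rho\cdot(1/f')'\bigr).
\]
Since $\MM$ contracts measures by $1/\lambda$, we get \eqref{Drho} with $\rho'=\sum_n\MM^nb$. This function is bounded because $|\MM^nb|\le C\lambda^{-n}\LL^n1\le C\lambda^{-n}$. If $r=3$, then $b\in BV$, and
\[
\|\MM g\|_{BV}\le\|g/(f')^2\|_{BV}\le\lambda^{-2}\|g\|_{BV}+C\|g\|_\infty
\]
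shows that $\rho'\in BV$.

Put $b_t=\rho'/f_t'+\rho\cdot(1/f_t')'$. By the formula for $D(\LL_t\rho)$, the measure $Du_t^\reg$ is the sum of $(\LL_tb_t-\LL b_0)\,\D x$ and of atoms of total variation $O(|t|)$. If $r=3$, then $b_0\in BV$ and $\|b_t-b_0\|_1\le C|t|$, so \eqref{LY} gives the claim.

If $r=2$, the density $\LL_tb_t-\LL b_0$ is uniformly bounded, so it suffices to show that $\|u_t^\reg\|_\infty\le C|t|$. We have
\[
u_t^\reg(y)=\int_{\{f_t\le y\}}b_t\,\D x-\int_{\{f\le y\}}b_0\,\D x+O(|t|)\,.
\]
The two sets are unions of at most two intervals, and they differ by a set of measure $O(|t|)$. The integral of $b_t-b_0$ over any interval is $O(|t|)$, as one sees on integrating $\rho\cdot(1/f_t'-1/f')'$ by parts.
\end{proof}

\subsection{Functions with small support}

In the next two lemmas, $A\ge1$ and $\beta\in(0,1)$ are fixed, the orbit of $x$ avoids $c$, $|t|\le\delta\le\ve_0$, and $g\in BV$ vanishes outside $B(x,A\delta)$. The constants do not depend on $x$, $t$, $\delta$, $g$, or $k$.

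\begin{lemma}[Local Lasota--Yorke bound]\label{loc}
If $d_k(x)\le\delta^{\beta/2-1}$, then $f_t^k(B(x,A\delta))\subset B(f^kx,C\delta^{\beta/4})$. For all $k\ge0$,
\[
\|\LL_t^kg\|_{BV}\le C\delta^{-\beta}\bigl(d_k(x)^{-1}+\delta\bigr)\|g\|_{BV}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{LY} we may assume that $\delta$ is small. Let $n$ be the last time with $d_n(x)\le\delta^{\beta/2-1}$, so that $n\le C\log(1/\delta)$. Given $N$, choose $\omega<1/N$ such that two visits of an $f$-orbit to $B(c,\omega)$ are at least $N$ steps apart. Put $b_i=\bar\lambda$ if $f^ix\in B(c,\omega)$, and $b_i=1+C/N$ otherwise. If $\delta\le\omega$, then
\[
b_i^{-1}\le|f_t'(y)|/|f'(f^ix)|\le b_i\qquad\text{for }y\in B(f^ix,\omega)\setminus\{c\}\,.
\]
We fix $N$, independently of $\delta$, so large that $2^{1+n/N}\prod_{i<n}b_i\le C\delta^{-\beta/4}$.

Let $a_i$ be the largest distance from $f^ix$ to a point of $f_t^i(B(x,A\delta))$. As long as $a_i\le\omega$, we have $a_{i+1}\le b_i|f'(f^ix)|a_i+C\delta$. By induction, for $k\le n$,
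\[
a_k\le C\delta\,d_k(x)\prod_{i<k}b_i\le C\delta^{\beta/4}\le\omega\,.
\]
So $f_t^k$ has at most $2^{1+n/N}$ laps on $B(x,A\delta)$, and $|(f_t^k)'|\ge d_k(x)/\prod_{i<k}b_i$ there. By \eqref{lap}, $\|\LL_t^kg\|_{BV}\le C\delta^{-\beta/4}d_k(x)^{-1}\|g\|_{BV}$ for $k\le n$. For $k>n$, use $\|\LL_t^kg\|_{BV}\le C\|\LL_t^ng\|_{BV}$.
\end{proof}

\begin{lemma}[Local resolvent bound]\label{res}
Let $p>1$ and $0<\tau\le1/p$. Then
\[
\|G_t(z)g\|_p\le C\delta^{\tau-\beta}\|g\|_{BV}\sum_{k\ge0}|z|^kd_k(x)^{\tau-1}\,.
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{BV}=1$, and write $d_k=d_k(x)$. Apply \eqref{split}, where $j$ is the first time with $d_j\ge1/\delta$. For $k\le j$ we have $\delta d_k\le C$, $\|\LL_t^kg\|_1\le C\delta$, and $\|\LL_t^kg\|_{BV}\le C\delta^{-\beta}/d_k$. Interpolating between $L^1$ and $L^\infty$,
\[
\|\LL_t^kg\|_p\le C\delta^{-\beta}d_k^{-1}(\delta d_k)^{1/p}\le C\delta^{\tau-\beta}d_k^{\tau-1}\,.
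\]
By \eqref{KL}, also $\|G_t(z)\LL_t^jg\|_p\le C\delta^{-\beta}/d_j\le C\delta^{\tau-\beta}d_j^{\tau-1}$.
\end{proof}

\subsection{The image of a spike}

\begin{lemma}\label{spike}
Assume $I_c\subset\operatorname{int}I$. For $x\in I_c\setminus\{c\}$ we have $\LL S_x=|f'(x)|^{\eta-1}S_{f(x)}+e_x$, where
\[
\|e_x\|_\infty+(1-\eta)\|e_x\|_{BV}\le C|x-c|^{-\eta}\,,
\]
and $C$ does not depend on $x$ or $\eta$.
\end{lemma}

\begin{proof}
Let $a\ge|x-c|/C$ be the distance from $x$ to $\{c\}\cup\partial I$, and let $J=B(x,a)$. The part of $S_x$ outside $J$ and the part of $S_{f(x)}$ outside $f(J)$ have $BV$ norm $O(a^{-\eta})$. Let $F$ be the inverse of $f|_J$. On $f(J)$ we have $\LL(S_x1_J)=wS_{f(x)}$, where
\[
w(y)=|F'(y)|\,\Bigl|\frac{F(y)-x}{y-f(x)}\Bigr|^{-\eta}.
\]
The function $w$ is Lipschitz, uniformly in $x$ and $\eta$, and $w(f(x))=|f'(x)|^{\eta-1}$. So $(w-w(f(x)))S_{f(x)}$ is continuous and bounded on $f(J)$, with derivative $O(|y-f(x)|^{-\eta})$.
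\end{proof}

\section{Proofs of Theorems~\ref{hol} and~\ref{opt}}\label{radius}

\subsection{Proof of Theorem~\ref{hol} on holomorphy}

We may assume $q<\infty$. Let $p$ be its conjugate, so that $\eta<1/p<1$. For $0<\tau<1$ and $1\le\varrho<\lambda_c^{1-\tau}$, the identity $d_k(c_{n+1})=|D_{n+k}/D_n|$ gives
\begin{equation}\label{sum}
\sum_n|D_n|^{-1}\sum_k\varrho^kd_k(c_{n+1})^{\tau-1}\le\sum_n|D_n|^{-\tau}\sum_m\varrho^m|D_m|^{\tau-1}<\infty\,.
\end{equation}
Fix $1<\varrho<R_r(\eta)$. Choose $\tau\in(\eta,1/p]$ with $\varrho\bar\lambda^{\tau-\eta}<R_r(\eta)$, so that $\varrho<R_r(\tau)$, and choose $\beta<\tau-\eta$. We claim that, for $z\in\Omega$ with $|z|\le\varrho$, and for $|t|\le\ve_0$,
\begin{equation}\label{main}
\|G_t(z)u_t\|_p+\|G_0(z)u_t\|_p\le C|t|^{\tau-\beta}\,.
\end{equation}
Since $\int u_t\,\D x=0$, neither term has a pole at $1$. By the maximum principle it suffices to consider $z$ outside a small neighbourhood of $1$, and by \eqref{KL} we may take $t$ small.

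We use Lemma~\ref{dec}, and Lemma~\ref{res} with $\delta=|t|$. The terms $g_{n,t}$ are controlled by \eqref{sum}. If $r=3$, then $u_t^\reg$ contributes $O(|t|)$. If $r=2$, note that $u_t^\reg$ is supported within $C\delta$ of $I_c$, and partition its support into intervals $J$ of length at most $\delta$. To each $J$ attach an interval $J'\subset I_c$ of length $\delta$, within distance $C\delta$ of $J$. The $J'$ have bounded overlap. Apply Lemma~\ref{res} to $u_t^\reg1_J$, whose norm is $O(\delta)$, average over $x\in J'$, and sum over $J$. The contribution of $u_t^\reg$ is then at most
\[
C\delta^{\tau-\beta}\sum_k\varrho^k\int_{I_c}d_k^{\tau-1}\,\D x\le C\delta^{\tau-\beta}\,.
\]
This proves \eqref{main}.

As $\tau-\beta>\eta$, the integral
\begin{equation}\label{rep}
\frac{\Gamma_\eta}{2}\int_{-\infty}^\infty\langle\phi,G_t(z)u_t\rangle\frac{\sign(t)}{|t|^{1+\eta}}\,\D t
\end{equation}
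converges locally uniformly in $\Omega\cap\{|z|<R_r(\eta)\}$. For $|z|<1$ it equals \eqref{def} by Fubini's theorem, because \eqref{LY} gives $\|\LL_t^ku_t\|_p\le C\min(1,|t|^{1/p})$. The same holds for the frozen function, with $G_0$ in place of $G_t$. \qed

\medskip
Since $G_t(1)u_t=\rho_t-\rho$, evaluating \eqref{rep} at $z=1$ recovers the response formula of \cite{ABLP}.

\subsection{Proof of Theorem~\ref{opt} on optimality}

Put $R_*=\min(\Theta,R_r(\eta))$. Let $w$ be a $C^\infty$ function, small in $C^1$, compactly supported in $\operatorname{int}I$, with $w(c)=0$. Put
\[
h=\mathrm{id}+w\,,\qquad F^w=h\circ f\circ h^{-1}\,,\qquad\rho^w=(\rho\circ h)h'\,,
\]
\[
T_k(w)=\langle\phi\circ h,\LL^k\rho^w-\rho\rangle=\int\phi\circ(F^w)^k\,\D\mu-\int\phi\circ h\,\D\mu\,.
\]
Then $|T_k(w)|\le C\|w\|_{C^1}$, and $T_k(w)\to0$ as $k\to\infty$. If $f_t=F^w$, then $\langle\phi,\LL_t^ku_t\rangle=T_{k+1}(w)-T_k(w)$.

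We shall find $\phi$ and sequences $w_j$, $\delta_j\to0$, $k_j\to\infty$ such that
\begin{equation}\label{goal}
\|w_j\|_{C^{r-1}}\le C\delta_j\,,\quad\|w_j\|_{C^r}\le C\,,\quad\tau_j:=\delta_j^{-\eta}|T_{k_j}(w_j)|\ge R_*^{-k_j}e^{-o(k_j)}\,.
\end{equation}

\emph{This implies the theorem.} Pass to a subsequence with $\delta_{j+1}<\delta_j/2$ and $\sum_{i>j}\delta_i^{1-\eta}=o(\tau_j)$. Given a set $\JJ$ of indices, let $f_t=F^{w_j}$ if $t\in[\delta_j,2\delta_j]$ with $j\in\JJ$, and $f_t=f$ otherwise. This is a $C^r$ perturbation. The sum of the coefficients of \eqref{def} of index at least $k$ equals
\[
-\sum_{j\in\JJ}m_jT_k(w_j)\,.
\]
Here $m_j$ is the integral of $\Gamma_\eta t^{-1-\eta}/2$ over $[\delta_j,2\delta_j]$, over $[\delta_j,\infty)$, or over the empty set, according to the position of $\ve_1$. So only countably many sequences $(m_j)$ occur, and in each of them $m_j=m\delta_j^{-\eta}$ for large $j$, with a constant $m>0$.

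Choose $\JJ$ by independent fair coin tosses. For large $j$, whatever the earlier tosses, one of the two outcomes of the $j$th toss gives
\[
\Bigl|\sum_{i\in\JJ,\,i\le j}m_iT_{k_j}(w_i)\Bigr|\ge m\tau_j/2\,.
\]
Almost surely this happens infinitely often, for every $\ve_1$. The indices $i>j$ contribute $o(\tau_j)$. Since $R_*>1$, the radius of convergence is at most $R_*$.

For the frozen function, use $f\circ h^{-1}$ instead of $F^w$. Then $\langle\phi,\LL^{k-1}u_t\rangle$ is $T_k(w)$ with $\phi$ in place of $\phi\circ h$. The proof of \eqref{goal} below also applies to this quantity, and the coin tossing argument bounds the coefficients themselves from below.

\smallskip
\emph{Preliminaries.} Let $\phi_1(x)=x-\int y\,\D\mu(y)$ and $\phi_2=\phi_1^2-\int\phi_1^2\,\D\mu$. These have zero mean and no common zero, so after scaling $\max(|\phi_1|,|\phi_2|)\ge1$ on $I$. In Cases~1 and~2, $\phi$ is one of them, and passing to a subsequence makes the choice independent of $j$.

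Letting $\beta\to0$ slowly in Lemma~\ref{loc}, we get a function $\delta(L)=L^{-1-o(1)}\le1/L$ such that
\begin{equation}\label{diam}
\sup\bigl\{\operatorname{diam}f^k(B(x,\delta(L))):d_k(x)\le L\bigr\}\to0\qquad\text{as }L\to\infty\,.
\end{equation}

\smallskip
\emph{Case 1: $R_*=\lambda_c^{1-\eta}$ or $R_*=\Lambda$.} Since $c$ is not periodic, $c_n\ne c_1$ for $n\ge2$. So $D\rho-s_1\delta_{c_1}$ has no atom at $c_1$, by \eqref{Drho}. Fix a bump function $0\le\omega\le1$, equal to $1$ near $c_1$, with support so small that this measure has variation less than $|s_1|/(4\max_i\|\phi_i\|_\infty)$ on it.

Let $a\ge0$ be small, and suppose that the orbit of $x=c_1-a$ avoids $c$. Let $k$ be large, put $\Delta=\delta(d_k(x))$, and choose $\phi$ with $|\phi(f^kx)|\ge1$. With $h=\mathrm{id}+a\omega$ and $\tilde h=h+\Delta\omega$,
\[
\rho^{(a+\Delta)\omega}-\rho^{a\omega}=\int\tilde h'\,1_{[\tilde h^{-1}y,\,h^{-1}y]}\,\D(D\rho)(y)+\Delta\,\omega'\cdot(\rho\circ h)\,.
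\]
The integrand has $L^1$ norm $\Delta\,\omega(h^{-1}y)$. The atom at $c_1$ contributes $s_11_{[x-\Delta,x]}$, and the rest of the integral has $L^1$ norm at most $|s_1|\Delta/(4\|\phi\|_\infty)$. The last term has $BV$ norm $O(\Delta)$. By \eqref{diam} and \eqref{mix}, for large $k$,
\[
\bigl|\langle\phi,\LL^k(\rho^{(a+\Delta)\omega}-\rho^{a\omega})\rangle\bigr|\ge|s_1|\Delta/2\,.
\]
We have $\phi\circ h=\phi+O(a)$ and $\phi\circ\tilde h-\phi\circ h=O(\Delta)$, while $\LL^k\rho^{(a+\Delta)\omega}-\rho\to0$ uniformly. Therefore, for small $a$ and large $k$,
\[
|T_k((a+\Delta)\omega)-T_k(a\omega)|\ge|s_1|\Delta/4\,.
\]

If $R_*=\lambda_c^{1-\eta}$, take $a=0$, let $k_j$ realise the lower limit defining $\lambda_c$, and put $\delta_j=\Delta$ and $w_j=\Delta\omega$.

If $R_*=\Lambda$, take any $\delta_j\to0$. Some iterate maps $(c_1-\delta_j,c_1)$ onto $I_c$. So we can choose $k_j$ very large and $a\in(0,\delta_j)$ such that $d_{k_j}(c_1-a)\le\Lambda^{k_j}e^{k_j/j}$ and $\Delta\le\delta_j$. One of $a\omega$ and $(a+\Delta)\omega$ serves as $w_j$.

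\smallskip
\emph{Case 2: $r=2$ and $R_*=\Lambda_\eta<\Theta$.} Fix $\theta\in(1/\Theta,1/R_*)$. The function $d_k$ takes values in $O(k)$ dyadic ranges. So, for infinitely many $k$, there is $L$ such that the set
\[
E=\{x\in I_c:L/2<d_k(x)\le L,\ |\phi(f^kx)|\ge1\}
\]
satisfies $L^{\eta-1}|E|\ge R_*^{-k}e^{-o(k)}$. Put $\delta=\delta(L)$. Then $\delta=O(\theta^k)$ and $\theta^k=o(|E|)$.

Let $g$ be an even smooth probability density supported in $[-1,1]$, let $g_\delta=\delta^{-1}g(\cdot/\delta)$, and let $\psi=\phi\circ f^k$. Fix a cutoff $\omega$, supported in $\operatorname{int}I$ and equal to $1$ on $I_c$, and put
\[
w(x)=\delta\,\omega(x)\int_c^x\psi*g_\delta*g_\delta\,\D y\,.
\]
By \eqref{mix}, the integral of $\psi$ over any interval is $O(\theta^k)$. Hence $|w|\le C\delta\theta^k$, and clearly $|w'|\le C\delta$ and $|w''|\le C$. Since $\rho\in BV$,
\[
\|\rho^w-\rho-w'\rho\|_1\le C\|w\|_\infty\,,\qquad\|(\psi\rho)*g_\delta-\rho\cdot(\psi*g_\delta)\|_1\le C\delta\,.
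\]
It follows that
\[
T_k(w)=\int\psi\,w'\rho\,\D x+O(\delta\theta^k)=\delta\int\rho\cdot(\psi*g_\delta)^2\,\D x+O(\delta\theta^k)\,.
\]
By \eqref{diam}, $|\psi*g_\delta|\ge1/2$ on $E$. So $T_k(w)\ge\delta|E|/C$, which gives \eqref{goal}.

\smallskip
\emph{Case 3: $R_*=|z_0|$ for a resonance $z_0$.} Let $\nu\ne0$ be a continuous functional on $BV$ with $\nu\circ\LL=z_0^{-1}\nu$. By \eqref{LY} with $\Lambda'>|z_0|$, it is continuous for the $L^1$ norm on bounded subsets of $BV$. We first show that $\nu(\rho^w)\ne0$ for some $w$ of arbitrarily small $C^3$ norm.

Suppose not. Take a bump function $\omega$ supported in $(c,c_1)$ and equal to $1$ on an open interval $J$. If $w$ is supported in $J$, then $\rho^{w+a\omega}=(\rho^{a\omega})^w$. Let $\bar\rho$ be the average of $\rho^{a\omega}$ over small $a$, with a smooth weight. Then $\bar\rho$ is smooth and positive on $J$, and $\nu(\bar\rho^{\,w})=0$ for all small $w$ supported in $J$.

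Let $M$ be a primitive of $\bar\rho$, and let $u\in C_c^\infty(J)$. For small $b$, the equation $M\circ(\mathrm{id}+w)=M+bu$ defines such a $w$, and $\bar\rho^{\,w}=\bar\rho+bu'$. Thus $\nu(u')=0$. By approximation, $\nu$ vanishes on all $BV$ functions of integral zero supported in $J$. Choose $n$ with $f^n(J)=I_c$. Using finitely many inverse branches, we can write any $BV$ function of integral zero on $I_c$ as $\LL^n$ of such a function. Since $f^2(I)=I_c$ and $\nu(\rho)=0$, we get $\nu=0$, a contradiction.

So there are $w_j$ with $\delta_j:=\|w_j\|_{C^3}\to0$ and $\nu(\rho^{w_j})\ne0$. Applying $\nu$ shows that $G_0(z)(\rho^{w_j}-\rho)$ has a pole at $z_0$. The same is then true of $\sum_kT_k(w_j)z^k$, unless $\phi$ belongs to a proper closed subspace of $C^\infty(I)$. By Baire's theorem, a single $\phi$ works for all $j$. Taking suitable large $k_j$ gives \eqref{goal}. \qed

\section{Proofs of Theorems~\ref{sing}, \ref{nat} and Corollaries~\ref{ae}, \ref{pre}}\label{singularities}

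\subsection{Proof of Theorem~\ref{sing} on the singular part}

Let $p$ be as before. Since $S_x=\eta\int_0^\infty1_{B(x,\delta)}\delta^{-1-\eta}\,\D\delta$, we have
\begin{equation}\label{Sig}
\Sigma_x(z)=\eta\int_0^\infty\langle\phi,G_0(z)1_{B(x,\delta)}\rangle\,\delta^{-1-\eta}\,\D\delta\,.
\end{equation}
By Lemma~\ref{res}, this extends each $\Sigma_{c_n}$, $n\ge1$, to $(\Omega\setminus\{1\})\cap\{|z|<R\}$.

Call a function \emph{negligible} if it extends holomorphically to $\Omega\cap\{1<|z|<R'\}$ for some $R'>R$. In \eqref{rep}, the contribution of $u_t^\reg$ is negligible. So is the contribution of any set of $t$ bounded away from $0$.

\smallskip
\emph{Step 1: Freezing the dynamics.} The numbers $\alpha_n=D_nJ_{n+1}$ are bounded, and they solve the twisted cohomological equation of \cite{BS} along the postcritical orbit, in the form
\begin{equation}\label{tce}
f'(c_{n+1})\alpha_n=v(c_{n+1})+\alpha_{n+1}\,.
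\end{equation}
Note that $\alpha_n+v(c_n)=D_nJ_n$. For $t\in\bR$, put
\[
\tilde g_{n,t}=\mathbf 1(c_{n+1}+tD_nJ_{n+1},\,c_{n+1}+tD_nJ_n)\,.
\]
We show that replacing $G_t(z)g_{n,t}$ by $G_0(z)\tilde g_{n,t}$ in \eqref{rep} causes a negligible error.

Let $\delta=|t|$ be small. The indices $n$ with $\lambda^{-n}<\delta$ contribute $O(\delta)$ to the integrand in total, so assume $\lambda^{-n}\ge\delta$. Put $x=c_{n+1}$, $d_k=d_k(x)$, and $E_k=\LL_t^kg_{n,t}-\LL^k\tilde g_{n,t}$. Let $m$ and $j$ be the first times with $d_m\ge\delta^{-1/2}$ and $d_j\ge\delta^{-1}$.

Since $n+m\le C\log(1/\delta)$, assumption \eqref{H} gives $|f^kx-c|\ge\delta^{1/4}$ for $k\le m$. For these $k$, the images of the supports of $g_{n,t}$ and $\tilde g_{n,t}$ lie within $C\delta d_k\le C\delta^{1/2}$ of $f^kx$, so they miss $c$. If $y_0=O(\delta)$ and $y_k=f_t^k(x+y_0)-f^kx$, then Taylor's formula and \eqref{tce} give
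\[
y_{k+1}+t\alpha_{n+k+1}=f'(f^kx)(y_k+t\alpha_{n+k})+O(\delta^2d_k^2)\,.
\]
Iterating this, and arguing in the same way for $f$, we find for $k\le m$
\begin{align*}
f_t^k(x+y_0)-f^kx&=(f^k)'(x)(y_0+t\alpha_n)-t\alpha_{n+k}+O(\delta^2d_k^2)\,,\\
f^k(x+y_0+t\alpha_n)-f^kx&=(f^k)'(x)(y_0+t\alpha_n)+O(\delta^2d_k^2)\,.
\end{align*}
Thus $\LL_t^kg_{n,t}$ and $\LL^k\tilde g_{n,t}$ are oriented indicators multiplied by $(1+O(\delta d_k))/(f^k)'(x)$. The two intervals have length $O(\delta d_k)$, and their endpoints differ by $O(\delta)$. Hence
\[
\|E_k\|_1\le C(\delta/d_k+\delta^2d_k)\le C\delta/d_k\qquad(k\le m)\,.
\]
For $m<k\le j$, we use \eqref{LY} and Lemma~\ref{loc}:
\[
\|E_k\|_1\le\|E_m\|_1+\sum_{i=m}^{k-1}\|(\LL_t-\LL)\LL^i\tilde g_{n,t}\|_1\le C\delta^{3/2-\beta}\,.
\]
So, for all $k\le j$, we have $\|E_k\|_1\le C\delta^{1-\beta}d_k^{-1/2}$ and $\|E_k\|_{BV}\le C\delta^{-\beta}/d_k$.

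The last terms in \eqref{split} differ by $z^j$ times
\[
(G_t(z)-G_0(z))\LL_t^jg_{n,t}+G_0(z)E_j\,.
\]
By \eqref{KL} and \eqref{interp}, this is $O(\delta^{1-\beta+\gamma/2})$ in $L^1$ and $O(\delta^{1-\beta})$ in $L^\infty$. Interpolating as in Lemma~\ref{res}, we obtain, for $\tau\le1/p$,
\[
\|G_t(z)g_{n,t}-G_0(z)\tilde g_{n,t}\|_p\le C\delta^{\tau-\beta}\sum_k|z|^kd_k^{\tau-1-\gamma/(2p)}\,.
\]
Choose $\tau>\eta$ so close to $\eta$ that $R':=\lambda^{\gamma/(2p)}\lambda_c^{1-\tau}>R$, and choose $\beta<\tau-\eta$. Since $d_k\ge\lambda^k$, \eqref{sum} shows that the total error in the integrand is $O(\delta^{\tau-\beta})$, locally uniformly for $|z|<R'$. So the error is negligible.

For the frozen function, take $\tilde g_{n,t}=\mathbf 1(c_{n+1},c_{n+1}+tv(c_n))$ instead. Then $E_k=\LL^k(g_{n,t}-\tilde g_{n,t})$ is $O(\delta^2)$ in $L^1$, and the same conclusion holds.

\smallskip
\emph{Step 2: Integrating over $t$.} By \eqref{Sig}, for real $a$,
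\[
\int_{-\infty}^\infty\langle\phi,G_0(z)\mathbf 1(x,x+ta)\rangle\frac{\sign(t)}{|t|^{1+\eta}}\,\D t=\frac{a\pe}{\eta}\,\Sigma_x(z)\,.
\]
For $|z|<R$, Lemma~\ref{res} and \eqref{sum} allow us to exchange the sum over $n$ and the integral. So, up to a negligible function,
\begin{equation}\label{almost}
\Psi_\phi(\eta,z)=\frac{|s_1|}{2\Gamma(1-\eta)}\sum_{n\ge0}\bigl(J_n\pe-J_{n+1}\pe\bigr)|D_n|^{\eta-1}\Sigma_{c_{n+1}}(z)\,.
\end{equation}
For the frozen function the bracket is replaced by $(J_n-J_{n+1})\pe$.

\smallskip
\emph{Step 3: Reduction to one spike.} Put $N_x(z)=\langle\phi,S_x+zG_0(z)e_x\rangle$. By Lemma~\ref{spike}, this function is holomorphic in $\Omega\setminus\{1\}$, it is $O(|x-c|^{-\eta})$ locally uniformly there, and
\begin{equation}\label{iter}
\Sigma_x(z)=\sum_{m<n}z^md_m(x)^{\eta-1}N_{f^mx}(z)+z^nd_n(x)^{\eta-1}\Sigma_{f^nx}(z)\,.
\end{equation}
By \eqref{H}, $\sum_m|D_m|^{\eta-1}|c_{m+1}-c|^{-\eta}<\infty$. Taking $x=c_1$, we see that the functions $|D_n|^{\eta-1}\Sigma_{c_{n+1}}-z^{-n}\Sigma_{c_1}$ are holomorphic in $\Omega\cap\{|z|>1\}$, and locally bounded there uniformly in $n$. Inserting this in \eqref{almost} finishes the proof. \qed

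\subsection{Proof of Theorem~\ref{nat} on the natural boundary}

The postcritical orbit is dense in $I_c$. So $U$ and $U^\fr$ vanish identically if $v$ vanishes on $I_c$, and otherwise they have finitely many zeros on $|z|=R$.

Suppose that $\phi$ is constant almost everywhere on $I_c$. Constants do not affect \eqref{def}, so assume $\phi=0$ there. Some iterate maps a neighbourhood $V$ of $c_1$ into $I_c$. Hence $\Sigma_{c_1}$ differs by a polynomial from $\langle\phi,G_0(z)(S_{c_1}1_{I\setminus V})\rangle$, which is holomorphic in $\Omega\setminus\{1\}$.

By Theorem~\ref{sing}, it remains to show that $|z|=R$ is a natural boundary for $\Sigma_{c_1}$ when $R<\Lambda$ and $\phi$ is not $\mu$-almost everywhere constant. We use the following criterion, proved in Appendix~\ref{appA}. Let $X_\sigma$ be the Banach space of real sequences with norm $\|y\|_\sigma=\sum_{k\in\bZ}|y_k|e^{-\sigma|k|}$.

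\begin{proposition}[Natural boundaries from local statistics]\label{crit}
Let $(a_m)_{m\ge0}$ be real with $\limsup|a_m|^{1/m}\le1$, and let $w_m>0$ satisfy $w_m^{1/m}\to1$. Put $a_m=0$ for $m<0$, and $y^{(m)}=(a_{m+k}/w_m)_{k\in\bZ}$. Let $y$, $y'$ be random sequences which are independent and identically distributed conditionally on some $\sigma$-algebra. Assume that:
\begin{enumerate}
\item[(i)] for every small $\sigma>0$, $y\in X_\sigma$ almost surely, and $\frac1N\sum_{m<N}\delta_{y^{(m)}}$ converges weakly on $X_\sigma$ to the law of $y$;
\item[(ii)] there is $\vartheta<1$ such that, almost surely, $y\ne y'$ and $y_k-y_k'=O(\vartheta^k)$ as $k\to+\infty$.
\end{enumerate}
Then the unit circle is a natural boundary for $\sum a_mz^m$.
\end{proposition}

\emph{Step 1: Removing the resonances.} Fix $\theta\in(1/\Lambda,1/R)$, and put $\vartheta=R\theta<1$. Let $\Pi$ be the characteristic polynomial of $\LL$ on the generalised eigenspaces with eigenvalues of modulus at least $\theta$. It is real, and $1$ is a simple root. Let $K\phi=\phi\circ f$. Replacing $\phi$ by $\Pi(K)\phi$ multiplies $\Sigma_{c_1}(z)$ by $\Pi(1/z)$, up to a Laurent polynomial.

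Now $K$ is an isometry of $L^1(\mu)$ which fixes only constants, and $K-\xi$ is injective for $|\xi|<1$. So the new observable is not zero in $L^1(\mu)$. We may therefore assume that $\phi\ne0$ in $L^1(\mu)$ and that
\begin{equation}\label{fast}
|\langle\phi,\LL^kg\rangle|\le C\theta^k\|g\|_{BV}\qquad(g\in BV)\,.
\end{equation}

Put $Y_k(x)=R^k\langle\phi,\LL^kS_x\rangle$ and $W_k(x)=R^kd_k(x)^{\eta-1}$. The $Y_k$ are continuous, $W_k$ is a multiplicative cocycle, and $\int\log W_1\,\D\mu=0$. Put $Y_k=0$ for $k<0$, and $\epsilon_k=Y_k-W_1\cdot(Y_{k-1}\circ f)$. Then $\epsilon_k=0$ for $k<0$. By telescoping, Lemma~\ref{spike}, and \eqref{fast},
\begin{equation}\label{tele}
Y_{n+k}(x)=\sum_{0\le i<n}W_i(x)\epsilon_{n+k-i}(f^ix)+W_n(x)Y_k(f^nx)\,,\qquad|\epsilon_k|\le C\vartheta^ke^{\ell}\,.
\end{equation}
We shall apply Proposition~\ref{crit} to $a_m=Y_m(c_1)$ and $w_m=W_m(c_1)$. Its growth conditions follow from \eqref{tele} and typicality.

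\smallskip
\emph{Step 2: Two lemmas.} Say that $m$ is \emph{$(M,\beta)$-tame} for $x$ if
\[
\Bigl|\log\frac{W_{m+i}(x)}{W_m(x)}\Bigr|+\ell(f^{m+i}x)\le M+\beta|i|\qquad\text{for all }i\ge-m\,.
\]

\begin{lemma}\label{tame}
If $x$ is typical and $\beta>0$, the upper density of the times which are not $(M,\beta)$-tame tends to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\Phi_T=T^{-1}|\log W_T|+\max(\ell-T,0)$. Its Birkhoff averages at $x$ converge to $\int\Phi_T\,\D\mu$, which tends to $0$ as $T\to\infty$ by the ergodic theorem. The left-hand side in the definition is at most $CT$ plus the sum of $\Phi_T(f^jx)$ over $j$ between $m$ and $m+i$. So $m$ is $(CT+\beta,\beta)$-tame unless it lies in an interval of integers on which $\Phi_T(f^jx)$ has mean larger than $\beta$.

If $\int\Phi_T\,\D\mu<\beta/3$ and $N$ is large, all such intervals which meet $[0,N]$ lie in $[0,2N]$. A subfamily covers their union with overlap at most two. So this union has at most $2\beta^{-1}\sum_{j\le2N}\Phi_T(f^jx)$ elements.
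\end{proof}

The proof of the next lemma starts with a density point argument of Liv\v sic type.

\begin{lemma}\label{inj}
Let $\psi\in L^q$ satisfy \eqref{fast}, and define $Y_k$ with $\psi$ in place of $\phi$. If $\sup_{k\ge0}\vartheta^{-k}|Y_k(x)|<\infty$ for $\mu$-almost every $x$, then $\psi=0$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
The sets $E_M=\{x\in I_c:|Y_k(x)|\le M\vartheta^k\text{ for all }k\ge0\}$ are closed. Take $M_0$ with $|E_{M_0}|>0$, and a typical density point $x$ of $E_{M_0}$. Fix $\beta>0$ with $e^\beta<\min(\lambda,1/\vartheta)$. By Lemma~\ref{tame}, for some $M$ there are infinitely many $(M,\beta)$-tame times $n$.

Put $V_n=B(x,b/d_n(x))$, where $b>0$ is small and independent of $n$. Inductively, $f^{n-i}(V_n)$ has length at most $Cb\lambda^{-i}\le|f^{n-i}x-c|/2$. So $f^n$ is monotone on $V_n$, with bounded distortion, and the tameness inequalities for $-n\le i\le0$ hold throughout $V_n$ with a larger constant $M'$. For $y\in V_n\cap E_{M_0}$ and $k\ge0$, \eqref{tele} gives
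\[
|Y_k(f^ny)|\le M_0e^{M'+\beta n}\vartheta^{n+k}+C\sum_{i=1}^ne^{M'+\beta i}\vartheta^{k+i}\le M_1\vartheta^k\,,
\]
with $M_1$ independent of $n$. The intervals $f^n(V_n)$ have lengths bounded below, and the proportion of $E_{M_1}$ in them tends to $1$. Being closed, $E_{M_1}$ contains an interval $J$. Let $J'$ be its middle third.

Put $\psi_k=\psi\circ f^k$ and $A_k=\psi_k*|\cdot|^{-\eta}$. Then $|A_k|\le M_1\theta^k$ on $J$. The $\psi_k$ are bounded in $L^q$, and they tend weakly to $0$ by \eqref{fast}. So the $A_k$ are uniformly bounded on $\bR$ and tend to $0$ pointwise.

Let $g$ be a smooth probability density supported in $[-1,1]$. A constant multiple $H$ of the fractional Laplacian $(-\partial^2)^{(1-\eta)/2}g$ satisfies $H*|\cdot|^{-\eta}=g$ and $|H(y)|\le C(1+|y|)^{\eta-2}$. With $g_\delta=\delta^{-1}g(\cdot/\delta)$ and $H_\delta=\delta^{-1}H(\cdot/\delta)$, we have $\psi_k*g_\delta=\delta^{\eta-1}A_k*H_\delta$. Hence, for $x\in J'$,
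\[
|\psi_k*g_\delta(x)|\le C\delta^{\eta-1}\theta^k+C\int_{\bR\setminus J}\operatorname{dist}(y,J')^{\eta-2}|A_k(y)|\,\D y\,.
\]
Take $\delta=e^{-k\chi'}$, where $\chi'>\chi$ and $e^{(1-\eta)\chi'}\theta<1$. Then the right-hand side tends to $0$.

On the other hand, $\operatorname{diam}f^k(B(x,\delta))\to0$ for typical $x$, by Lemma~\ref{loc}. So $\psi_k*g_\delta-\psi_k\to0$ in $L^1(J')$ if $\psi$ is continuous. This extends to all $\psi\in L^1$, because $\|\psi\circ f^k\|_1\le C\|\psi\|_1$. By \eqref{mix},
\[
|J'|\int|\psi|\,\D\mu=\lim_{k\to\infty}\int_{J'}|\psi_k|\,\D x=0\,.\qedhere
\]
\end{proof}

\emph{Step 3: Condition \textup{(i)}.} Let $(\hat f,\hat\mu)$ be the natural extension of $(f,\mu)$, acting on two-sided orbits $\hat x=(x_i)_{i\in\bZ}$. Put $W_i(\hat x)=W_i(x_0)$ and $W_{-i}(\hat x)=1/W_i(x_{-i})$ for $i\ge0$, and
\[
\hat Y_k(\hat x)=\sum_{i\in\bZ}W_i(\hat x)\epsilon_{k-i}(x_i)\qquad(k\in\bZ)\,.
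\]
Let $e^\sigma\vartheta<1$. As a sequence in $k$, the $i$th term has norm at most $CW_i(\hat x)e^{\ell(x_i)-\sigma|i|}$ in $X_\sigma$. By the ergodic theorem, the series converges in $X_\sigma$ almost surely. Moreover, almost surely,
\begin{equation}\label{hatY}
\hat Y_{k+1}=W_1\cdot(\hat Y_k\circ\hat f)\,,\qquad\hat Y_k(\hat x)-Y_k(x_0)=O(\vartheta^k)\quad(k\to+\infty)\,.
\end{equation}

The sum over $|i|\le n$ has the form $\Xi_n(x_{-n})$, where $\Xi_n\colon I_c\to X_\sigma$ is continuous outside a finite set. By \eqref{tele}, the sequence $y^{(m)}$ is given by the same series along the orbit $x_i=c_{m+1+i}$, restricted to $i\ge-m$. If $m\ge n$ is $(M,\sigma/2)$-tame for $c_1$, it follows that
\[
\|y^{(m)}-\Xi_n(c_{m+1-n})\|_\sigma\le Ce^{M-\sigma n/2}\,.
\]
For fixed $n$, typicality shows that the points $\Xi_n(c_{m+1-n})$ equidistribute according to the law of $\Xi_n(x_{-n})$. Test against a bounded Lipschitz function on $X_\sigma$, and let $N$, then $n$, then $M$ tend to infinity. By Lemma~\ref{tame}, condition (i) holds with $y=\hat Y(\hat x)$.

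\smallskip
\emph{Step 4: Condition \textup{(ii)}.} Let $\hat x$ and $\hat x'$ have law $\hat\mu$, have the same coordinate $x_0$, and be conditionally independent given $x_0$. Put $y=\hat Y(\hat x)$ and $y'=\hat Y(\hat x')$. By \eqref{hatY}, $y_k-y_k'=O(\vartheta^k)$. We must show that $y\ne y'$ almost surely.

Let $\pi(\hat x)$ be the class of $\hat Y(\hat x)$ modulo nonzero scalars. These classes form a standard Borel space, and by \eqref{hatY} the map $\pi$ intertwines $\hat f$ with the shift. Suppose that the law of $\pi$ has an atom. Since $\hat f$ is mixing, this law is then concentrated on a single fixed point of the shift. So $\hat Y_{k+1}=\xi\hat Y_k$ for all $k$, almost surely, with a constant $\xi$. We can take $|\xi|=1$, because $\hat Y\in X_\sigma$ for all small $\sigma$. By \eqref{hatY}, Lemma~\ref{inj} applies to $\psi=R\,\phi\circ f-\xi\phi$. It gives $R\|\phi\|_{L^1(\mu)}=\|\phi\|_{L^1(\mu)}$, which is impossible since $R>1$.

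So, for any $b>0$, we can partition the space of classes into finitely many sets $A$ with $\hat\mu(\pi\in A)\le b$. If $y=y'$, then $\pi(\hat f^{-n}\hat x)=\pi(\hat f^{-n}\hat x')$ for all $n$. By \eqref{mix}, $(f,\mu)$ is exact. Conditional independence, stationarity, and the reverse martingale theorem now give
\[
\mathbb P(y=y')\le\sum_A\bigl\|\mathbb E(1_A\circ\pi\mid x_n)\bigr\|_2^2\ \longrightarrow\ \sum_A\hat\mu(\pi\in A)^2\le b\,.
\]
Hence (ii) holds, and Proposition~\ref{crit} applies to $\Sigma_{c_1}(Rz)=\sum a_mz^m$. \qed

\subsection{Proofs of Corollaries~\ref{ae} and~\ref{pre}}

The first claim of Corollary~\ref{ae} is proved in Appendix~\ref{appB}. For the second, take for $\Omega$ a disc of radius $\Theta'\in(1,\Theta)$, and choose $\eta_0$ with $e^{(1-\eta_0)\chi}\le\Theta'$. By transversality, $v$ does not vanish identically on the core. Theorems~\ref{hol} and~\ref{nat} give the result.

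For Corollary~\ref{pre}, apply \eqref{iter} with $x\in\mathcal O$ and $n=P$:
\[
\bigl(1-(z/R)^P\bigr)\Sigma_x(z)=\sum_{m<P}z^md_m(x)^{\eta-1}N_{f^mx}(z)\,.
\]
Together with \eqref{iter} for $c_1$ and Theorem~\ref{sing}, this gives the meromorphic extension.

For the last claim, assume $\int\phi\,\D\mu=0$, and let $\eta\to1$, so that $R\to1$. Then $(1-\eta)\langle\phi,S_x\rangle\to2\phi(x)$. By Lemma~\ref{spike} and \eqref{mix}, $(1-\eta)|\langle\phi,\LL^ke_x\rangle|\le C\min(1-\eta,\theta^k)$ for a fixed $\theta<1$. Hence $(1-\eta)N_x(R)\to2\phi(x)$. So the right-hand side above, taken at $z=R$ and multiplied by $1-\eta$, tends to $2\sum_{\mathcal O}\phi\ne0$. Finally, $\Gamma(1-\eta)U(R)$ and $\Gamma(1-\eta)U^\fr(R)$ both tend to $|s_1|J_0/2\ne0$. \qed

\appendix

\section{Proof of Proposition~\ref{crit}}\label{appA}

We use Fabry's theorem in the following form \cite[Theorem~A]{Er}. Let $\sum b_nz^n$ have real coefficients and radius of convergence $1$. A sign change occurs at $n$ if $b_n$ and the last nonzero coefficient before it have opposite signs. Suppose that, for each $\tau>0$, the number of sign changes in $[N,(1+\tau)N]$ is at most $(\Delta+o(1))\tau N$. Then the series has a singularity on the arc $\{e^{i\omega}:|\omega|\le\pi\Delta\}$.

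Suppose that $F(z)=\sum a_mz^m$ extends across some point of the unit circle. Then it extends across a root of unity $\zeta$ of odd order, and across $\bar\zeta$. The sequence $\kappa_m=\Re\zeta^m$ is periodic and never zero. The function
\[
F_1(z)=\sum\kappa_ma_mz^m=\tfrac12\bigl(F(\zeta z)+F(\bar\zeta z)\bigr)
\]
extends across an arc $\{e^{i\omega}:|\omega|\le\omega_0\}$ with $\omega_0>0$.

By (i) and (ii), the Laurent series $\sum_k\kappa_{m+k}(y_k-y_k')u^k$ almost surely converge in $1<|u|<1/\vartheta$, and none of them vanishes identically. By Fubini's theorem, we can fix a small $\sigma<\omega_0/(8\pi)$ such that, almost surely, none of them vanishes at $u=e^{2\sigma}$. For an integer $L\ge1$, define continuous functionals on $X_\sigma$ by
\[
Q_m(y)=\sum_k\kappa_{m+k}\,y_k\,e^{2\sigma k-\sigma k^2/L}\,.
\]
They depend periodically on $m$. As $L\to\infty$, $Q_m(y)-Q_m(y')$ has almost surely a nonzero limit. By conditional independence and the Cauchy--Schwarz inequality,
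\[
\mathbb P\bigl(|Q_m(y)|\le1/L\bigr)^2\le\mathbb P\bigl(|Q_m(y)|\le1/L,\ |Q_m(y')|\le1/L\bigr)\to0\,.
\]
Fix $L$ so large that $(9\sigma L+2\log L)/\log2\le14\sigma L$, and that the open set
\[
\mathcal G=\{y:\|y\|_\sigma<L\text{ and }|Q_m(y)|>1/L\text{ for all }m\}
\]
has probability greater than $1-\sigma$. Call $m$ \emph{good} if $y^{(m)}\in\mathcal G$. By (i), for each $\tau>0$, at most $(\sigma+o(1))\tau N$ integers in $[N,(1+\tau)N]$ are not good.

Consider the entire function
\[
h(s)=\sum_m\kappa_ma_me^{-\sigma(s-m)^2/L}\,,
\]
which is real on $\bR$. If $m$ is good, then
\[
|h(m+L)|=w_me^{-\sigma L}|Q_m(y^{(m)})|\ge w_me^{-\sigma L}/L\,.
\]
For $|s-m-L|\le2L$, we have
\[
|h(s)|\le w_mL\sup_ke^{\sigma|k|}\bigl|e^{-\sigma(s-m-k)^2/L}\bigr|\le w_mLe^{8\sigma L}\,.
\]
By Jensen's formula, $h$ has at most $14\sigma L$ zeros in $[m,m+2L]$. A sign change of the sequence $(h(n))$ at $n$ forces a zero in $[n-1,n)$. So there are at most $14\sigma L$ sign changes in $(m,m+2L]$. Each integer belongs to $2L$ such windows. Averaging over $m$, we find at most $(8\sigma+o(1))\tau N$ sign changes in $[N,(1+\tau)N]$.

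The series $\sum_{n\ge0}h(n)z^n$ has radius of convergence $1$, by the growth condition on $a_m$ and the lower bound at good $m$. By Fabry's theorem, it has a singularity $e^{i\omega}$ with $|\omega|\le8\pi\sigma<\omega_0$. But, for $0<|z|<1$,
\[
\sum_{n\ge0}h(n)z^n=F_1(z)\sum_{k\in\bZ}e^{-\sigma k^2/L}z^k-\sum_{n<0}h(n)z^n\,,
\]
and the two sums on the right are holomorphic in $\mathbb C\setminus\{0\}$. This is a contradiction. \qed

\section{Almost every parameter is typical}\label{appB}

Let $(f_s)$ be as in Corollary~\ref{ae}. Schnellmann \cite[Theorem~1.2 and the comments after it]{Sc} proved that, in a transversal family of mixing piecewise expanding unimodal maps, the orbit of the turning point equidistributes with respect to $\mu_s$ for almost every $s$. In particular, $c$ is not periodic for almost every $s$. Put $\ell_m=\ell(f_s^m(c))$. It remains to prove that, for almost every $s$,
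\begin{equation}\label{WR}
\lim_{T\to\infty}\limsup_{N\to\infty}\frac1N\sum_{1\le m\le N,\ \ell_m\ge T}\ell_m=0\,.
\end{equation}
This is the analogue of Tsujii's weak regularity \cite{Ts}. Our proof uses bound periods in the manner of Benedicks and Carleson \cite{BC}.

We work locally in $s$, so that $\lambda\le|f_s'|\le\bar\lambda$. Put $a=1/(2\log\bar\lambda)$. A \emph{$T$-block} is an interval of integers $(m,m+a\ell_m]$ with $m\ge1$ and $\ell_m\ge T$. In such a block,
\begin{equation}\label{bind}
|c_{m+i}-c_i|\le\bar\lambda^i|c_m-c|\le2e^{-\ell_m/2}\qquad(1\le i\le a\ell_m)\,.
\end{equation}

\begin{lemma}\label{blocks}
For almost every $s$ and every $\gamma>0$ there is $T$ such that, for all large $N$, any family of disjoint $T$-blocks in $[1,N]$ covers at most $\gamma N$ integers.
\end{lemma}

\begin{proof}
It suffices to fix $\gamma$ and to work in a small closed interval $\Delta$ around a parameter $s_0$ at which $c$ is not periodic. Fix $\tau>0$ with $3\tau<\gamma\log\lambda$.

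For a word $\omega\in\{\pm\}^n$, let $w(\omega)$ be the supremum of $\prod_{i<n}|f_{s,\omega_i}'(f_s^ix)|^{-1}$ over all $s\in\Delta$ and $x$ with $f_s^ix\in I_{\omega_i}$ for $0\le i<n$. If there are none, put $w(\omega)=0$. This weight is submultiplicative and at most $\lambda^{-n}$. Let $Z_n(\Delta)$ be its sum over all words of length $n$.

For $f=f_{s_0}$, every nonempty cylinder has an endpoint in $\partial I$ or in $f^{-i}(c)$ for some $i<n$, and each point lies in at most two cylinders. By bounded distortion,
\[
Z_n(\{s_0\})\le C+C\sum_{i<n}\lambda^{i-n}\|\LL^i1\|_\infty\le C\,.
\]
By compactness, $Z_n(\Delta)\to Z_n(\{s_0\})$ for each $n$ as $\Delta$ shrinks. So, for small $\Delta$, submultiplicativity gives $Z_n(\Delta)\le C_1e^{\tau n}$ for all $n$. This bound persists if $\Delta$ shrinks further.

If $c_1,\dots,c_N$ differ from $c$, then
\[
\partial_sc_{N+1}=D_N\sum_{k=0}^N\frac{(\partial_sf_s)(c_k)}{D_k}\,.
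\]
Choose $n_1$ large and $\Delta$ so small that $c_1,\dots,c_{n_1}$ avoid $c$ on $\Delta$, and that the sum is within $|J_0|/2$ of $J_0=J_0(s_0)\ne0$ for all $N\ge n_1$. By induction on $N\ge n_1$, the parameters for which $c_1,\dots,c_N$ avoid $c$ and have a given itinerary $\omega$ form an interval, on which $c_{N+1}$ is monotone. Its length is at most $Cw(\omega)$.

Suppose that disjoint $T$-blocks cover more than $\gamma N$ integers in $[1,N]$. Record their left endpoints, their right endpoints, and the times $m+i$ in a block at which $c$ separates $c_{m+i}$ from $c_i$. At these times $|c_{m+i}-c|\le2e^{-T/2}$, by \eqref{bind}. Since $c$ is not periodic at $s_0$, each of the three sets has gaps as large as we wish, if $T$ is large and $\Delta$ is small. So there are at most $Ce^{\tau N}$ possible records.

The record and the symbols outside the blocks determine the itinerary, one symbol after another. For a given record, the total weight of the possible itineraries is therefore at most
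\[
\lambda^{-\gamma N}C_1^{1+N/\lfloor aT\rfloor}e^{\tau N}\,.
\]
For large $T$, the parameters in question thus have measure at most $Ce^{3\tau N}\lambda^{-\gamma N}$. This is summable in $N$, and the Borel--Cantelli lemma applies.
\end{proof}

Fix $s$ as in Lemma~\ref{blocks}. Applying the lemma to a single block gives $\ell_m=o(m)$. In particular, $\ell_i\le C+i/(4a)$. If $T$ is large, \eqref{bind} then gives $|c_{m+i}-c_i|\le|c_i-c|/2$ in every $T$-block, and so $\ell_{m+i}\le\ell_i+1$.

Select $T$-blocks greedily, each starting from the first $m$ with $\ell_m\ge T$ after the end of the previous one. For large $N$, those with $m\le N$ lie in $[1,2N]$, so their total length is at most $2\gamma N$. Every $m\le N$ with $\ell_m\ge T$ starts one of them or lies in one of them. Put $K_N=\max_{n\le N}\frac1n\sum_{i=1}^n\ell_i$. For $\gamma\le1/4$, we obtain
\[
\frac1N\sum_{m\le N,\ \ell_m\ge T}\ell_m\le2\gamma\Bigl(\frac2a+1+K_N\Bigr)\,.
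\]
With $\gamma=1/4$, this gives $\frac1N\sum_{m\le N}\ell_m\le C+K_N/2$ for all large $N$. Hence $K_N$ is bounded. Letting $\gamma\to0$ proves \eqref{WR}. \qed

\begin{thebibliography}{99}

\bibitem{ABLP} M.~Aspenberg, V.~Baladi, J.~Lepp\"anen, and T.~Persson, \emph{On the fractional susceptibility function of piecewise expanding maps}, arXiv:1910.00369.

\bibitem{Book} V.~Baladi, \emph{Positive Transfer Operators and Decay of Correlations}, World Scientific, 2000.

\bibitem{Ba} V.~Baladi, \emph{On the susceptibility function of piecewise expanding interval maps}, Comm. Math. Phys. \textbf{275} (2007), 839--859.

\bibitem{BMS} V.~Baladi, S.~Marmi, and D.~Sauzin, \emph{Natural boundary for the susceptibility function of generic piecewise expanding unimodal maps}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1205.5226.

\bibitem{BS} V.~Baladi and D.~Smania, \emph{Linear response formula for piecewise expanding unimodal maps}, Nonlinearity \textbf{21} (2008), 677--711.

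\bibitem{BS3} V.~Baladi and D.~Smania, \emph{Fractional susceptibility functions for the quadratic family: Misiurewicz--Thurston parameters}, arXiv:2008.01654.

\bibitem{BC} M.~Benedicks and L.~Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. \textbf{122} (1985), 1--25.

\bibitem{BrSi} J.~Breuer and B.~Simon, \emph{Natural boundaries and spectral theory}, Adv. Math. \textbf{226} (2011), 4902--4920.

\bibitem{BCJ} O.~Butterley, G.~Canestrari, and S.~Jain, \emph{Discontinuities cause essential spectrum}, arXiv:2205.12607.

\bibitem{Er} A.~Eremenko, \emph{Densities in Fabry's theorem}, Illinois J. Math. \textbf{52} (2008); arXiv:0709.2360.

\bibitem{Ke} G.~Keller, \emph{Stochastic stability in some chaotic dynamical systems}, Monatsh. Math. \textbf{94} (1982), 313--333.

\bibitem{KL} G.~Keller and C.~Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{28} (1999), 141--152.

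\bibitem{Sc} D.~Schnellmann, \emph{Typical points for one-parameter families of piecewise expanding maps of the interval}, Discrete Contin. Dyn. Syst. \textbf{31} (2011); arXiv:0911.5411.

\bibitem{Se} J.~Sedro, \emph{Pre-threshold fractional susceptibility functions at Misiurewicz parameters}, arXiv:2011.13648; see also \emph{Pre-threshold fractional susceptibility function: holomorphy and response formula}, arXiv:2203.07942.

\bibitem{Ts} M.~Tsujii, \emph{Positive Lyapunov exponents in families of one-dimensional dynamical systems}, Invent. Math. \textbf{111} (1993), 113--137.

\end{thebibliography}

\end{document}
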